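\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{The natural framing of positive braids\\ and two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The framing function of a knot counts the intersections of the knot with the singular disks that it bounds. Greene and Wiest calculated this function for torus knots. We calculate it for all positive braid knots, whose natural framing turns out to be twice the genus. We also prove their conjecture on two-bridge knots of genus one, and complete their table. Finally we show that the natural framing can be odd for a hyperbolic knot, that it is not a concordance invariant, and that it violates the three inequalities they asked about.
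\end{abstract}

Let $K\subset S^3$ be a knot. A \emph{compressing disk} of $K$ is a map of a disk to $S^3$ whose boundary is $K$ and whose interior is transverse to $K$. The interior intersections with $K$ are its \emph{holes}. Each hole has a sign, and the sum of the signs is the \emph{framing} of the disk. Let $n_K(k)$ be the least number of holes in a disk of framing $k$. Greene and Wiest \cite{GW} introduced this function, together with the \emph{natural framing}
$$\nu(K)=\lim_{k\to\infty}\tfrac12\bigl(n_K(-k)-n_K(k)\bigr).$$
Their main theorem says that a positive torus knot of genus $g$ has
\begin{equation}\label{main}
n_K(k)=2g+|k-2g|\quad\text{for all }k,\qquad\text{so that }\nu(K)=2g.
\end{equation}
(They state it for the mirror image.) Ito \cite{Ito} later proved that $n_K(0)\ge\max\{4,2g\}$ for every nontrivial knot. We know of no calculation of $\nu$ since \cite{GW}.

We shall prove (\ref{main}) for every positive braid knot. The formula does not extend to all positive knots. For the positive two-bridge knot of genus one with twist regions of $2m$ and $2l$ crossings we prove instead that
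$$\nu(K)=2\min(m,l),$$
as conjectured in \cite[Section 1]{GW}.

Section 1 gives an upper estimate, read from a diagram, and a lower estimate, coming from an action on the line. In section 2 we show that the hyperbolic knot $9_{47}$ has odd natural framing, which answers the atoroidal case of Question 1 of \cite{GW}. Section 3 treats positive braids, and section 4 a family of two-bridge knots of all genera. In section 5 we use cables to answer Questions 2 and 3 of \cite{GW}, and we state what remains open. In section 6 we determine the seven values missing from the table in \cite{GW}.

\section{Definitions and two estimates}

Orient $K$, and let $G$ be its group, with meridian $\mu$ and zero-framed longitude $\lambda$. By \cite[Lemma 4.1]{GW}, there is a disk with $p$ positive and $q$ negative holes if and only if $\lambda\mu^{p-q}$ is a product of $p$ conjugates of $\mu$ and $q$ conjugates of $\mu^{-1}$. In particular, a hole of either sign can be added to any disk.

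It is convenient to count the two signs separately. Let $P(K)$ be the least number of positive holes in any compressing disk, and $N(K)$ the least number of negative holes.

\begin{lemma}\label{PN}
We have $\nu(K)=P(K)-N(K)$. If some disk has $P(K)$ positive holes and no negative ones, then $n_K(k)=P(K)+|k-P(K)|$ for all $k$.
\end{lemma}

\begin{proof}
If $p-q=k$ then $p+q=2p-k=2q+k$. Hence
$$n_K(k)\ge\max\{2P(K)-k,\ 2N(K)+k\}.$$
Adding negative holes to a disk realising $P(K)$, or positive holes to a disk realising $N(K)$, gives equality for large $|k|$. If one disk realises both, it gives equality for all $k$.
\end{proof}

Two crossings $x,y$ of a diagram are \emph{interlaced} if the knot visits them in the cyclic order $x,y,x,y$. Call a set of crossings \emph{independent} if no two of them are interlaced.

\begin{lemma}\label{upper}
Let $I$ be an independent set of crossings in a diagram of $K$. Then $K$ has a compressing disk whose holes correspond, with their signs, to the crossings outside $I$.
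\end{lemma}

\begin{proof}
Starting on the arc with Wirtinger generator $\mu$, number the passages through crossings $1,\dots,2c$. Put $y_j=1$ if passage $j$ is an overpass. Put $y_j=x^\epsilon$ if it goes under the arc with generator $x$, at a crossing of sign $\epsilon$. Let $m_j$ be the generator of the arc just after passage $j$, with $m_0=\mu$. Then
\begin{equation}\label{wirt}
y_i\cdots y_j\,m_j=m_{i-1}\,y_i\cdots y_j,
\end{equation}
and $y_1\cdots y_{2c}=\lambda\mu^w$, where $w$ is the writhe.

Call an interval $[i,j]$ \emph{closed} if it contains both or neither of the passages through each crossing of $I$. We claim that for a closed interval
$$y_i\cdots y_j=m_{i-1}^{\,e}\,\Pi .$$
Here $e$ is the sum of the signs of the crossings of $I$ in the interval. The element $\Pi$ is a product containing one conjugate of $y_r$ for each passage $r\in[i,j]$ through a crossing outside $I$.

We use induction on the length. The claim is clear for lengths $0$ and $1$, and by (\ref{wirt}) it is preserved under concatenation. As $I$ is independent, only one case remains: $i$ and $j$ are the two passages through a crossing of $I$, of sign $\epsilon$ say, and $[i+1,j-1]$ is closed. Write $u=y_{i+1}\cdots y_{j-1}=m_i^e\Pi$.

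If $i$ is the overpass, then $m_i=m_{i-1}$ and
$$y_iuy_j=um_i^\epsilon=m_{i-1}^{e+\epsilon}\,(m_i^{-\epsilon}\Pi m_i^\epsilon).$$
If $i$ is the underpass, then $y_i=m_j^\epsilon$ and $y_j=1$, so (\ref{wirt}) gives
$$y_iu=(y_iu\,m_j^\epsilon)\,y_i^{-1}=m_{i-1}^\epsilon\,y_iuy_i^{-1}=m_{i-1}^{e+\epsilon}\,(y_i\Pi y_i^{-1}).$$
This proves the claim. For the interval $[1,2c]$ it reads $\lambda\mu^{w-e}=\Pi$.
\end{proof}

\noindent\textbf{Remark}\quad For a diagram $\mathcal D$, the least number of crossings outside an independent set is Hanaki's \emph{trivializing number} $\mathrm{tr}(\mathcal D)$ \cite{Ha}. Thus a knot with a positive diagram $\mathcal D$ has $N(K)=0$ and $\nu(K)\le\mathrm{tr}(\mathcal D)$. A similar cancellation, for the crossings along a single bridge, is used in \cite[Section 4]{GW} and in \cite[Section 3]{CLS}.

\medskip
Let $\cH$ be the group of increasing homeomorphisms of $\R$ that commute with $x\mapsto x+1$. Our lower estimates rest on the observation behind the Milnor--Wood inequality \cite{Mi,Wo}.

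\begin{lemma}\label{MW}
Suppose that $\phi\in\cH$ satisfies $\phi(\xi)\le\xi+n$ for some $\xi\in\R$ and $n\in\Z$. Then every conjugate $\psi$ of $\phi$ satisfies $\psi(x)<x+n+1$ for all $x$.
\end{lemma}

\begin{proof}
There is a point $\xi'\in[x,x+1)$ with $\psi(\xi')\le\xi'+n$, and $\psi(x)\le\psi(\xi')$.
\end{proof}

Suppose that $G$ acts on $\R/\Z$ preserving orientation, and that $\mu$ and $\lambda$ fix $0$. Since $H^2(G;\Z)=0$ and $\mu$ generates $H_1(G)\cong\Z$, the action has a unique lift $G\to\cH$ with $\mu(0)=0$. The integer $\lambda(0)$ is its \emph{height} (compare \cite{DR}). We call the action \emph{monotone} if $\mu(x)\ge x$ for all $x\in\R$.

\begin{lemma}\label{lower}
Suppose that $G$ has a monotone action of height $t$. If $t>0$ then $P(K)\ge t+1$. If $t<0$ then $N(K)\ge|t|+1$.
\end{lemma}

\begin{proof}
Let $t>0$. For every $k$, the element $\lambda\mu^k$ takes $0$ to $t$. A conjugate of $\mu^{-1}$ moves no point forwards. By Lemma \ref{MW}, a conjugate of $\mu$ moves each point forwards by less than $1$. So more than $t$ conjugates of $\mu$ are needed. For $t<0$, apply the same argument to $(\lambda\mu^k)^{-1}$.
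\end{proof}

\section{A hyperbolic knot with odd natural framing}

The knot with odd natural framing in \cite[Section 3]{GW} is a satellite, and Question 1 there asks whether $\nu$ is even for atoroidal knots. Let $K$ be the closure of the $4$-braid $(\sigma_1\sigma_3^{-1}\sigma_2)^3$. Up to mirror image, this is the hyperbolic knot $9_{47}$.

\begin{theorem}
We have $P(K)=3$ and $N(K)=0$. In particular, $\nu(K)=3$.
\end{theorem}

\begin{proof}
Number the crossings $1,\dots,9$ in the order of the braid word. The negative ones are $2,5,8$. With underpasses underlined, the knot visits the crossings in the order
$$1\ 3\ \underline5\ 8\ \underline9\ \underline1\quad
4\ 6\ \underline8\ 2\ \underline3\ \underline4\quad
7\ 9\ \underline2\ 5\ \underline6\ \underline7 .$$
Both $\{2,5,8\}$ and $\{1,4,7\}$ are independent. Lemma \ref{upper} gives $N(K)=0$ and $P(K)\le3$.

Call the successive arcs $A_0,B_0,C_0,A_1,\dots,C_2$, with indices modulo $3$. The Wirtinger relations are
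$$B_j=B_{j-1}A_jB_{j-1}^{-1},\qquad C_j=A_{j-1}^{-1}B_jA_{j-1},\qquad A_{j+1}=A_j^{-1}C_jA_j .$$
For $v\in\R^2$ define $T_v\in SL_2(\R)$ by $T_v(u)=u+\det(v,u)\,v$. Then $MT_vM^{-1}=T_{Mv}$ for $M\in SL_2(\R)$.

Let $s>0$ be a root of $s^3-2s^2+s-1$. Choose vectors $\alpha_0,\alpha_1,\alpha_2$, each obtained from the previous one by an anticlockwise rotation through $2\pi/3$, and scaled so that $\det(\alpha_j,\alpha_{j+1})=s$. Their sum is zero. Put
$$\gamma_j=T_{\alpha_j}(\alpha_{j+1}),\qquad
\beta_j=T_{\alpha_{j-1}}(\gamma_j)=(s-1)\alpha_j+(s^2-s-1)\alpha_{j-1}.$$
Then
$$\beta_{j-1}=(1+s-s^2)\alpha_j+(2s-s^2)\alpha_{j-1},\qquad
\det(\beta_{j-1},\alpha_j)=2s^2-s^3=s-1 .$$
The equation for $s$ now gives $T_{\beta_{j-1}}(\alpha_j)=\alpha_j+(s-1)\beta_{j-1}=\beta_j$. So sending $A_j,B_j,C_j$ to $T_{\alpha_j},T_{\beta_j},T_{\gamma_j}$ defines a representation of $G$.

Let $G$ act on the circle of lines through the origin. As coordinate take the clockwise angle from $\alpha_0$, divided by $\pi$. With $\mu=A_0$ this action is monotone; let $t$ be its height. The inverse of the blackboard longitude is $W_2W_1W_0$, where $W_j=A_j^{-1}A_{j-1}^{-1}B_{j-1}$. The element $W_j$ takes the \emph{vector} $\alpha_j$ to $\alpha_{j+1}$. It therefore moves the points of $\R$ representing $\alpha_j$ by an amount $\theta\in-\frac23+2\Z$. By rotational symmetry $\theta$ is independent of $j$, so
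$$t=-3\theta\equiv2\pmod6 .$$
Since $N(K)=0$, Lemma \ref{lower} excludes $t<0$. Hence $t\ge2$ and $P(K)\ge3$.
\end{proof}

\section{The natural framing of positive braid knots}

Let $\Sigma$ be a compact oriented surface of genus $g\ge1$ with one boundary curve $\lambda$. Regard it as a hyperbolic surface of finite area with its cusp cut off along a horocycle. Then $\pi_1\Sigma$ acts on the circle at infinity, and $\lambda$ fixes a cusp point, which we call $0$.

Since $\lambda$ is a product of commutators, all lifts of this action to $\cH$ agree on $\lambda$. By the Gauss--Bonnet formula, the translation number of $\lambda$ is $\pm\chi(\Sigma)$; see \cite[Chapter 4]{Ca}. We orient the circle so that
\begin{equation}\label{euler}
\lambda(0)=2g-1 .
\end{equation}

A diffeomorphism of $\Sigma$ fixing the boundary is \emph{right-veering} if it moves every properly embedded arc weakly to the right at its initial point. Products of positive Dehn twists have this property \cite[Section 2]{HKM}. The action used in the next proof goes back to Nielsen and Thurston.

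\begin{theorem}\label{veer}
Let $K$ be a fibred knot of genus $g\ge1$ with right-veering monodromy. Then $G$ has a monotone action of height $2g-1$. In particular, $P(K)\ge2g$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the fibre, so that $G=\pi_1\Sigma\rtimes\langle\mu\rangle$. Take the lift of the monodromy which fixes the horocycle at $0$ pointwise. It extends to the circle at infinity. This extends the action of $\pi_1\Sigma$ to an action of $G$ in which $\mu$ fixes $0$. By (\ref{euler}) the height is $2g-1$.

By \cite[Theorem 2.2]{HKM}, this lift of a right-veering map moves all other points at infinity weakly to the right, as seen from $0$. (The theorem is stated for geodesic boundary. Collapsing the boundary geodesics of the universal cover to points gives our circle.)

Thus either $\mu(x)\ge x$ for all $x$, or $\mu(x)\le x$ for all $x$. Which alternative holds depends only on orientation conventions, and not on $K$. In the second case, reversing $\R$ would give a monotone action of negative height. This is impossible for the positive trefoil, which has $N=0$. So the first alternative holds, and Lemma \ref{lower} applies.
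\end{proof}

\begin{theorem}\label{braid}
Let $K$ be a knot of genus $g$ which is the closure of a positive braid. Then $\nu(K)=2g$, and $n_K(k)=2g+|k-2g|$ for all $k$.
\end{theorem}

\begin{proof}
We may assume that $g\ge1$. Let the braid have $n$ strands and $c$ crossings. By \cite{St}, the knot is fibred, $2g=c-n+1$, and the monodromy is a product of positive Dehn twists. Theorem \ref{veer} gives $P(K)\ge2g$.

Next we show, by induction on $n$, that a closed $n$-braid diagram of a knot has an independent set of $n-1$ crossings (compare \cite{Ha}). If $n>1$ there is a crossing $x$. Its oriented smoothing has two components. Taken separately, they are closed braids on $n_1$ and $n_2$ strands, where $n_1+n_2=n$. Choose independent sets of $n_1-1$ and $n_2-1$ self-crossings of these components. The two sets are visited during complementary intervals of $K$, separated by the two visits to $x$. So together with $x$ they form an independent set of size $n-1$.

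Lemma \ref{upper} now gives a disk with $c-n+1=2g$ positive holes and no negative ones. Lemma \ref{PN} finishes the proof.
\end{proof}

\noindent\textbf{Remark}\quad For the knots of Theorem \ref{veer} we obtain $n_K(0)\ge4g$, the inequality conjectured in \cite{Ito}. Some hypothesis is needed here, since the square knot has genus $2$ and $n_K(0)\le4$.

\section{The natural framing of some two-bridge knots}

For nonzero integers $a_1,\dots,a_{2g}$, plumb $2g$ unknotted annuli in a row, the $i$th having $a_i$ full twists. Our convention is that $a_i=1$ gives a positive Hopf band. The boundary $K(a_1,\dots,a_{2g})$ is the two-bridge knot of genus $g$ with fraction $2a_1-1/(2a_2-1/(2a_3-\cdots))$.

\begin{lemma}\label{twodisks}
The knot $K(a_1,\dots,a_{2g})$ has a disk with $2|a_i|$ holes of the sign of $a_i$ for each odd $i$, and no other holes. The same holds with ``even'' in place of ``odd''.
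\end{lemma}

\begin{proof}
The standard plat diagram is built on a pure braid of three strands, and the knot runs along the middle strand in the direction opposite to the other two. The $i$th twist region has $2|a_i|$ crossings, of the sign of $a_i$. The odd regions twist the middle strand with one neighbour, and the even regions twist it with the other. Crossings between two oppositely directed strands are never interlaced. So each parity gives an independent set, and Lemma \ref{upper} applies.
\end{proof}

\begin{theorem}\label{bridge}
Let $K=K(a_1,\dots,a_{2g})$ with all $a_i>0$, and let $a=\min a_i$. Then $\nu(K)=P(K)\ge2ga$. If $a_i=a$ for all odd $i$, or for all even $i$, then
$$n_K(k)=2ga+|k-2ga|\quad\text{for all }k .$$
In particular, $\nu(K(m,l))=2\min(m,l)$ for all $m,l\ge1$.
\end{theorem}

The knots $K(m,l)$ are those of the conjecture in \cite[Section 1]{GW}. The knots $K(m,1)$ are $3_1,5_2,7_2,\dots$, and $K(2,2)$ is $7_4$. (The fraction printed there has numerator $4ml+1$, but these examples show that $4ml-1$ is meant. The knots $K(m,-l)$, of determinant $4ml+1$, have $\nu=0$ by Lemma \ref{twodisks}.)

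The action on the circle at infinity sees only the genus. To gain the factor $a$, we show that the estimate $2g$ holds already for a small selection of the positive holes. The selection is made with a graph of intersection, of the kind used in \cite{GL}.

\begin{proof}
By Lemma \ref{twodisks} we have $N(K)=0$. In view of Lemmas \ref{PN} and \ref{twodisks}, it is enough to prove that $P(K)\ge2ga$.

\medskip
\emph{A model of the exterior.}\quad Let $\Sigma$ be the plumbed surface, with a hyperbolic structure as in section 3. Let $c_1,\dots,c_{2g}$ be the geodesic cores of the annuli. They form a basis of $H_1(\Sigma)$, and cores of equal parity are disjoint. In $\Sigma\times\R/\Z$, place the odd cores at level $0$ and the even cores at level $\frac12$. Let $\ell_i$ be the longitude of $c_i$ given by its level surface, and $m_i$ its meridian.

The exterior of $K$ is obtained from $\Sigma\times\R/\Z$ by surgery on the $c_i$ with slopes $\ell_i-a_im_i$. Here $\lambda$ is $\partial\Sigma$ and $\mu$ is the circle factor. Indeed, the complement of a single twisted annulus is a solid torus, obtained from $(\text{annulus})\times[0,1]$ by this surgery on its core. Under plumbing these complements are extended by products and stacked, just as in the proof that monodromies compose \cite{St,Ga}. In a linear plumbing we may put all the even annuli on the same side of the odd ones.

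Let $X$ be $\Sigma\times\R/\Z$ with an open tube about each $c_i$ removed. We take the tube to be a thin collar of $c_i$ times a short interval, and call its boundary $T_i$. Put $Z=X\cap(\Sigma\times\{0,\frac12\})$. This is a co-oriented surface, and it meets $T_i$ in two copies of $\ell_i$, one on each side of $c_i$.

\medskip
\emph{The graph of a disk.}\quad Take a compressing disk and make it transverse to the cores of the surgery tori. We obtain a map $f\colon F\to X$, where $F$ is a disk $D$ with some open subdisks removed. The curve $\partial D$ represents $\lambda\mu^k$. Each other boundary circle of $F$ is either a hole, representing $\mu^{\pm1}$, or a \emph{vertex}, representing $\pm(\ell_i-a_im_i)$ on some $T_i$. Among such maps with the given numbers of positive and negative holes, choose one with the fewest vertices. All simple closed curves in $D$ will be oriented anticlockwise.

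Make $f$ transverse to $Z$, with $\partial F$ meeting $Z$ minimally. The arcs of $f^{-1}(Z)$ are called \emph{edges}; we ignore its closed components. The co-orientation of $Z$ gives two opposite ways of directing all the edges, and we choose between them below. With either choice the following statements hold.

\begin{itemize}
\item Each hole meets exactly one edge of each level. Edges leave the holes of one sign and enter those of the other.
\item A vertex on $T_i$ has $a_i$ incoming and $a_i$ outgoing edges, all at the level of $c_i$. The incoming ones arrive on one side of $c_i$, the \emph{entry side} of the vertex. The outgoing ones leave from the other side.
\end{itemize}

No edge with both ends at vertices is homotopic in $Z$, relative to its ends, into $\partial Z$. For such an edge would have both ends on the same side of some $c_i$. It would therefore join two different vertices, representing opposite classes on $T_i$. The curve surrounding the edge and these two vertices would be homotopic to a null-homotopic curve on $T_i$. Filling it with a disk in $X$ would remove two vertices and leave the holes unchanged.

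\medskip
\emph{Holonomy.}\quad Since the $c_i$ form a basis of $H_1(\Sigma)$, we can lift the action of $\pi_1\Sigma$ to $\cH$ in such a way that every $c_i$ has fixed points in $\R$. Composing $f$ with the projection $X\to\Sigma$ then gives each loop in $F$ a \emph{holonomy} in $\cH$. The holonomy of a hole is trivial, and that of $\partial D$ is $\lambda$.

The holonomy of a vertex comes from a translation along a lift of $c_i$ to $\mathbb H^2$. It moves the points at infinity on one side of this geodesic forwards, and those on the other side backwards. Orient $c_i$ so that the vertex represents $+(\ell_i-a_im_i)$. Because all the $a_i$ have the same sign, the entry side is then either the left side at every vertex, or the right side at every vertex. We can therefore direct the edges so that
\begin{equation}\label{entry}
\text{each vertex moves the points on its entry side strictly backwards.}
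\end{equation}
Call the holes which edges now leave \emph{sources}. Their common sign $\varepsilon$ depends only on orientation conventions, and not on the disk. We shall show that there are at least $2ga$ sources. Since some disk has no negative holes, it will follow that $\varepsilon$ is positive and that $P(K)\ge2ga$.

A \emph{directed path} is a path in $F$ which follows edges in their direction, passing from one edge to the next along a vertex circle. It stays at one level. Project it to $\Sigma$ and lift it to $\mathbb H^2$. At each vertex the lifted path crosses a lift of a core of that level, starting from the entry side. By the minimality of $f$, consecutive geodesics crossed in this way are distinct. They are also disjoint, so their entry half-planes form a strictly increasing sequence. This has two consequences.

\begin{itemize}
\item[(A)] If the path starts at a hole or on $\partial D$, then its lift starts on a horocycle. The cusp point of this horocycle is on the entry side of every vertex that the path reaches.
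\item[(B)] A closed directed path represents a hyperbolic element of $\pi_1\Sigma$. Its repelling fixed point is on the entry side of every vertex reached by following the closed path for some time and then continuing along any directed path.
\end{itemize}

Call a vertex \emph{initial} if all its incoming edges come from sources. These sources form its \emph{support}. A source has only one edge at each level, so every support has at least $a$ elements. For the same reason, initial vertices of the same level have disjoint supports.

\begin{lemma}\label{hit}
If a set $S$ of sources meets every support, then $|S|\ge2g$.
\end{lemma}

\begin{proof}[Proof of the Lemma]
Choose one incoming edge at each vertex. At an initial vertex choose an edge from $S$. At any other vertex choose an edge from a vertex or from $\partial D$. Following chosen edges backwards from a vertex, we arrive at a hole in $S$, at $\partial D$, or in a cycle of chosen edges. Realise each such cycle as a simple closed directed path.

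Let $\mathcal C$ consist of $\partial D$, the holes in $S$, and these cycles. The curves of $\mathcal C$ are disjoint. Every vertex either lies along one of them, or is joined to exactly one of them by a tree of chosen edges.

The holonomy $\gamma_C$ of a curve $C\in\mathcal C$ has a preferred fixed point on the circle, namely the cusp point of (A) or the repelling point of (B). Let $\xi_C\in\R$ be a lift of it, and define an integer $t_C$ by
$$\gamma_C(\xi_C)=\xi_C+t_C .$$
Then $t_C=0$ for a hole, and $t_{\partial D}=2g-1$ by (\ref{euler}).

Cut $D$ along $\mathcal C$ and discard the disks bounded by the holes in $S$. Let $\Omega$ be one of the remaining regions, with outer curve $C_0$ and inner curves $C_1,\dots,C_r$. Abbreviate $\gamma_{C_j},\xi_{C_j},t_{C_j}$ to $\gamma_j,\xi_j,t_j$. We claim that
\begin{equation}\label{region}
t_0+1\le\sum_{j=1}^r(t_j+1).
\end{equation}

Push each $C_j$ into $\Omega$, across all the vertices and trees in $\Omega$ that are attached to it. The new curves have holonomies $u_0^{-1}\gamma_0$ and $u_1\gamma_1,\dots,u_r\gamma_r$. Here $u_j$ is a product with one factor for each vertex passed. That factor is the holonomy of a loop which runs along $C_j$ and a directed path to the vertex, goes round it anticlockwise, and returns. Moving along $C_j$ does not change the preferred point on the circle. So by (A), (B) and (\ref{entry}), every factor moves $\xi_j$ strictly backwards. As the factors are increasing maps, we get $u_j(\xi_j)\le\xi_j$, with strict inequality unless the product is empty. Hence
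$$u_0^{-1}\gamma_0(\xi_0)\ge\xi_0+t_0,\qquad u_j\gamma_j(\xi_j)\le\xi_j+t_j\quad(j\ge1).$$

Between the new curves there are no vertices, and the holes there have trivial holonomy. So $u_0^{-1}\gamma_0$ is a product of conjugates of $u_1\gamma_1,\dots,u_r\gamma_r$. If $r\ge1$, Lemma \ref{MW} gives $t_0<\sum_{j\ge1}(t_j+1)$, which is (\ref{region}). If $r=0$, then $\gamma_0=u_0$. Now $C_0$ is $\partial D$ or a cycle, so $\gamma_0\ne1$ and the product $u_0$ is not empty. Thus $t_0<0$, which is again (\ref{region}).

Add (\ref{region}) over all regions. Each cycle occurs once as an outer curve and once as an inner curve, so its terms cancel. What remains is $2g\le|S|$.
\end{proof}

To finish, form a graph on the initial vertices by joining two of them when their supports meet. This graph is bipartite, the two parts being the two levels. Let it have $v$ vertices, and let a largest matching have $b$ edges. Choose a common source for each matched pair, and one source from the support of each unmatched vertex. Lemma \ref{hit} gives $v-b\ge2g$.

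By K\H{o}nig's theorem, some set of $b$ vertices meets every edge of this graph. The other $v-b$ vertices have pairwise disjoint supports. So there are at least $2ga$ sources, and Theorem \ref{bridge} is proved.
\end{proof}

\section{Three cable knots}

Question 2 of \cite{GW} asks whether $\nu$ vanishes on slice knots, and whether it is a concordance invariant. Question 3 asks about the inequalities
$$|\nu|\le2u,\qquad |\nu|\ge|\sigma|\ \text{ for prime knots},\qquad |\nu|\le2g_4,$$
where $u$ is the unknotting number, $\sigma$ the signature and $g_4$ the four-ball genus. Greene and Wiest expected all three to fail. Theorem \ref{bridge} disposes of the last, since $K(m,m)$ has genus $1$ and $\nu=2m$. For the rest we use cables.

Let $K$ be the $(2,q)$-cable of a nontrivial knot $J$, with $q$ odd and positive. Then $K$ is prime, and $\sigma(K)=1-q$ by \cite{Li}. In its group we have
\begin{equation}\label{cable}
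\lambda\mu^{2q}=\lambda_J^2\mu_J^q,\qquad\mu_J=\mu\mu',
\end{equation}
where $\mu'$ is a conjugate of $\mu$. If $J$ is fibred then so is $K$. Its monodromy has fractional Dehn twist coefficient $1/(2q)>0$, and is therefore right-veering \cite{KR,HKM}. In this case Theorem \ref{veer} gives
\begin{equation}\label{cableP}
P(K)\ge2g(K)=4g(J)+q-1 .
\end{equation}

\begin{lemma}\label{cableN}
If $J$ is the negative trefoil, or has it as a summand, then $N(K)\ge6$.
\end{lemma}

\begin{proof}
Collapse the other summands and apply the mirror image of Theorem \ref{veer}. This gives a monotone action of the group of $J$, of height $-1$.

Let $V$ be the solid torus about $J$ which contains $K$, and make a compressing disk transverse to $\partial V$. Each curve $\gamma$ in the preimage of $\partial V$ represents some $\lambda_J^a\mu_J^b$. Let $n(\gamma)$ be the number of negative holes that it encloses. Call $\gamma$ \emph{harmless} if $a=0$ and $b\ge0$. We claim that every other curve satisfies $n(\gamma)\ge2a+2$.

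This is trivial if $a<0$. It holds if $a=0$ and $b<0$, because the signs of the enclosed holes add up to $2b$. For $a>0$ we argue outwards from the innermost curves. Let $\gamma_j$ be the inner boundary curves of the region just inside $\gamma$, with exponents $a_j,b_j$.

If this region maps to $V$, then $a=\sum a_j$, and so
$$n(\gamma)\ge\sum_{a_j>0}(2a_j+2)\ge2a+2 .$$
Otherwise $\gamma^{-1}$ is a product of conjugates of the $\gamma_j^{-1}$ in the group of $J$. We have $\gamma^{-1}(0)=a$ and $\gamma_j^{-1}(0)=a_j$. The harmless factors move no point forwards, so not all the factors are harmless. Summing over the others, Lemma \ref{MW} gives $a+1\le\sum(a_j+1)\le n(\gamma)/2$. This proves the claim.

The outermost region of the disk maps to $V$, and its inner curves satisfy $\sum a_j=2$. As before, they enclose at least $6$ negative holes.
\end{proof}

\begin{theorem}\leavevmode
\begin{itemize}
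\item[\rm(i)] The $(2,1)$-cable of the square knot is slice, and has $\nu=2$.
\item[\rm(ii)] The $(2,3)$-cable of the negative trefoil is prime, and has $\nu=0$ and $\sigma=-2$.
\item[\rm(iii)] The $(2,9)$-cable of $K(-1,1,1,1)$ has $\nu\ge16$ and $u\le6$.
\end{itemize}
\end{theorem}

\begin{proof}
We start with a calculation in the group $\langle x,y\mid xyx=yxy\rangle$ of the positive trefoil, with meridian $x$ and longitude $\lambda_+=yx^2yx^{-4}$. Put $y_j=x^jyx^{-j}$. Then $\lambda_+x^2=y_jy_{j+2}$ and $y_jy_{j+1}=y_{j+1}x$ for all $j$. Therefore
$$\lambda_+^2x^4=y_0y_2\,y_3y_5=y_0y_3\,x\,y_5=y_0y_3y_6\,x .$$
So $\lambda_+^2x^3$ is a product of three conjugates of $x$. For the negative trefoil, with longitude $\lambda_-$, it follows that $\lambda_-^2x^{-3}$ is a product of three conjugates of $x^{-1}$.

(i) The $(2,1)$-cable of a slice knot is slice. Here $\mu_J=x$ and $\lambda_J=\lambda_+\lambda_-$, so
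$$\lambda_J^2\mu_J=(\lambda_+x^2)\cdot\lambda_-(\lambda_+x^2)\lambda_-^{-1}\cdot(\lambda_-^2x^{-3}).$$
By (\ref{cable}) there is a disk with $8$ positive and $6$ negative holes. Both numbers are least possible, by (\ref{cableP}) and Lemma \ref{cableN}.

(ii) Here $\lambda\mu^6=(\lambda_J^2\mu_J^{-3})(\mu\mu')^6$. Move the six letters $\mu$ of the last factor to the right, conjugating the letters $\mu'$, and cancel them. This gives a disk with $6$ holes of each sign. Again both numbers are least possible.

(iii) The knot $J=K(-1,1,1,1)$ is fibred of genus $2$, so $P(K)\ge16$. By Lemma \ref{twodisks}, $\lambda_J\mu_J^4$ is a product of conjugates of $\mu_J$. Hence so is $\lambda_J^2\mu_J^9$, and $N(K)=0$.

Changing one positive crossing in the second twist region unknots $J$. The corresponding four changes in the cable lower $q$ by $4$. They produce the $(2,5)$-torus knot, which two more changes unknot.
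\end{proof}

\noindent\textbf{Questions}\quad(1)\quad Is $\nu(K)=\mathrm{tr}(\mathcal D)$ for every positive diagram $\mathcal D$ of a knot $K$? This would contain both Theorem \ref{braid} and the formula in Theorem \ref{bridge}. We have not been able to decide it, even for two-bridge knots. For $K(2,1,1,2)$, for example, we know only that $4\le\nu\le6$.

(2)\quad Is $\nu$ even for every two-bridge knot? Is $\nu$ computable? These are the parts of the four questions in \cite{GW} which we leave open.

\section{The completed table}

The table in \cite[Section 5]{GW} covers the prime knots with at most seven crossings, and for seven of them it gives only a range. In each case the value conjectured there is correct. We take the same mirror images as that table.
$$
\begin{array}{ccccc}
\text{knot}&(a_1,\dots,a_{2g})&\text{determinant}&\text{earlier range}&\nu\\[2pt]
5_2&(1,2)&7&[0,2]&2\\
6_2&(-1,1,1,1)&11&[0,2]&2\\
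7_2&(1,3)&11&[0,2]&2\\
7_3&(1,1,1,2)&13&[0,4]&4\\
7_4&(2,2)&15&[0,4]&4\\
7_5&(1,2,1,1)&17&[0,4]&4\\
7_6&(1,-1,1,1)&19&[0,2]&2
\end{array}
$$

\begin{proof}
Theorem \ref{bridge} covers all rows but $6_2$ and $7_6$. For these two, Lemma \ref{twodisks} gives $N=0$ and $P\le2$.

We use two results of Riley \cite{Ri} about a two-bridge knot of determinant $d$. First, its nonabelian representations in $SL_2(\mathbb C)$ with $\operatorname{trace}\mu=2$ correspond to the roots of an integer polynomial of degree $(d-1)/2$, and real roots give real representations. Second, all these representations have $\operatorname{trace}\lambda=-2$.

For $d=11$ and $d=19$ the degree is odd, so there is a real representation. Since $\mu$ is parabolic, the action on the suitably oriented circle of lines is monotone. Since $\lambda$ reverses the vector fixed by $\mu$, the height is odd. It cannot be negative, because $N=0$. Lemma \ref{lower} now gives $P\ge2$.
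\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca} D Calegari, \emph{scl}, MSJ Memoirs 20, Mathematical Society of Japan (2009).

\bibitem{CLS} A Clay, J Lu, T Staruch, \emph{A combinatorial approach to obstructing left-orderability of Dehn fillings}, arXiv:2607.15603.

\bibitem{DR} N\,M Dunfield, J Rasmussen, \emph{A unified Casson--Lin invariant for the real forms of $SL(2)$}, arXiv:2209.03382.

\bibitem{Ga} D Gabai, \emph{The Murasugi sum is a natural geometric operation II}, Contemp. Math. 44 (1985) 93--100.

\bibitem{GL} C\,McA Gordon, J Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989) 371--415.

\bibitem{GW} M\,T Greene, B Wiest, \emph{A natural framing of knots}, Geom. Topol. 2 (1998) 31--64.

\bibitem{Ha} R Hanaki, \emph{Trivializing number of knots}, J. Math. Soc. Japan 66 (2014) 435--447.

\bibitem{HKM} K Honda, W\,H Kazez, G Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007) 427--449; arXiv:math/0510639.

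\bibitem{Ito} T Ito, \emph{Framing functions and strengthened version of Dehn's lemma}, arXiv:1307.5115.

\bibitem{KR} W\,H Kazez, R Roberts, \emph{Fractional Dehn twists in knot theory and contact topology}, Algebr. Geom. Topol. 13 (2013) 3603--3637.

\bibitem{Li} R\,A Litherland, \emph{Signatures of iterated torus knots}, Lecture Notes in Math. 722, Springer (1979) 71--84.

\bibitem{Mi} J Milnor, \emph{On the existence of a connection with curvature zero}, Comment. Math. Helv. 32 (1958) 215--223.

\bibitem{Ri} R Riley, \emph{Parabolic representations of knot groups I}, Proc. London Math. Soc. 24 (1972) 217--242.

\bibitem{St} J\,R Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math. 32, Part 2 (1978) 55--60.

\bibitem{Wo} J\,W Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. 46 (1971) 257--273.

\end{thebibliography}
\end{document}
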